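\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\hG{\widehat{G}}
\def\hT{\widehat{T}}
\def\hN{\widehat{N}}
\def\e{\mathbf{e}}
\def\f{\mathbf{f}}
\def\q{\mathbf{q}}
\def\Sym{\mathsf{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rank}

\title{Flat bundles on surfaces and symbol length in $K_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split, simply connected simple group of rank $r$ over an infinite field $K$. A flat $G(K)$-bundle on a closed oriented surface has a characteristic class in $K_2(K)$. We ask which classes occur in genus $g$. Equivalently, we ask for the commutator length of a central element of the Steinberg--Matsumoto extension of $G(K)$.

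When $K$ is algebraically closed, a complete answer is given. A class occurs in genus $g\geq 2$ if and only if it is a product of $(g-1)\dim G$ Steinberg symbols, and in genus one if and only if it is a product of $r$ symbols. This determines the minimal genus of every class in $H_2(G(K),\Z)$.

Over an arbitrary infinite field, the minimal genus is determined up to an additive error of at most $3$. The answer is a symbol length weighted by the invariant factors of the normalized Killing form.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are \textbf{flat bundles} on the closed oriented surface $\Sigma_g$ of genus $g$; that is, homomorphisms $\rho:\pi_1(\Sigma_g)\rightarrow G(K)$. Throughout, $K$ is an infinite field and $G$ is a split, simply connected simple group over $K$. It has rank $r$ and $N$ positive roots, so that $\dim G=2N+r$.

\subsection{The class of a flat bundle}

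The group $K_2(K)$ is generated by the \textbf{symbols} $\{a,b\}$, for $a,b\in K^*$. These are bimultiplicative and satisfy $\{a,1-a\}=1$. Steinberg \cite{Ste68a} and Matsumoto \cite{Mat69} constructed a central extension
\[ 1\rightarrow K_2(K)\rightarrow \hG\rightarrow G(K)\rightarrow 1.\]
Given a flat bundle $\rho$, lift the images of the standard generators of $\pi_1(\Sigma_g)$ to elements $A_i,B_i\in\hG$. The \textbf{class} of $\rho$ is
\[ \kappa(\rho):=[A_1,B_1][A_2,B_2]\cdots[A_g,B_g]\in K_2(K).\]
The least genus in which $z\in K_2(K)$ occurs is therefore its \textbf{commutator length} $\cl(z)$, the least number of commutators in $\hG$ with product $z$.

If $K$ is algebraically closed, or if $G$ is not symplectic,\footnote{We count $SL_2$ as symplectic.} then $\hG$ is the universal central extension and $K_2(K)=H_2(G(K),\Z)$. In that case $\kappa(\rho)$ is the image of the fundamental class of $\Sigma_g$, and it determines every characteristic number of $\rho$.

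\subsection{The range problem}

The model for our results is the theorem of Milnor \cite{Mil58}: an integer $e$ is the Euler number of a flat $SL_2(\R)$-bundle on $\Sigma_g$, $g\geq1$, exactly when $|e|\leq g-1$. Dymara and Januszkiewicz \cite[Theorem B]{DJ24} took up the same problem for $SL_2$ over any infinite field. They work with the Witt class, a quotient of the universal class with values in the ideal $I^2(K)$ of the Witt ring. They show that its norm is at most $4g-2$, and that all elements of norm at most $4g-4$ occur. The Witt class vanishes when $K$ is algebraically closed.

For the class $\kappa$, the natural measure of size is the \textbf{symbol length} $\ell(z)$, the least number of symbols with product $z$. This is unbounded on $K_2(\C)$. Van der Kallen \cite{vdK82} used this to show that $SL_3(\C[X])$ is not boundedly generated by elementary matrices, and Dennis and Vaserstein \cite{DV88,DV89} carried the idea over to products of commutators. Arguments of this kind compare $\cl(z)$ with $\ell(z)$ up to constant factors depending on $G$. We know of no earlier determination of the range of $\kappa$, or of the optimal factors, for a group of rank at least two.

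\subsection{Algebraically closed fields}

Over an algebraically closed field of any characteristic, the range problem has the following solution.

\begin{thm*}[\textbf{\ref{thm: closed}}]
Let $K$ be algebraically closed, and let $z\in K_2(K)$.
\begin{enumerate}
\item For $g\geq2$, $z$ is the class of a flat bundle on $\Sigma_g$ if and only if
\[ \ell(z)\leq (g-1)\dim G.\]
\item $z$ is the class of a flat bundle on the torus if and only if $\ell(z)\leq r$.
\end{enumerate}
\end{thm*}

Thus $\cl(z)=1+\lceil \ell(z)/\dim G\rceil$ whenever $\ell(z)>r$. The body of the paper proves (1) for all central elements of $\hG$. This covers groups which are not simply connected, and bundles of every topological type (Corollary \ref{coro: Lie}).

There is also an exact result for surfaces with one boundary component. Theorem \ref{thm: regular} gives the commutator length of every element of $\hG$ whose image in $G(K)$ is regular semisimple.

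\subsection{Arbitrary fields}

Over other fields, the symbols must be counted with weights. To $G$ we attach a list $e_1,\dots,e_{\dim G}$ of positive integers (Section \ref{section: weights}). The entries different from $1$ are as follows.
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$A_r$ & one $r+1$ & $E_6$ & one $3$\\
$B_r$ & those of $D_r$, and $2r$ more $2$'s & $E_7$ & one $2$\\
$C_r$ & $2r^2-r$ copies of $2$ & $E_8$ & none\\
$D_r$, $r$ even & two $2$'s & $F_4$ & twenty-six $2$'s\\
$D_r$, $r$ odd & one $4$ & $G_2$ & seven $3$'s\\
\hline
\end{tabular}
\end{center}
The \textbf{weighted length} $\|z\|$ is the least $m$ such that $z$ is a product of $m$ elements of the form $\prod_{i=1}^{\dim G}\{a_i,b_i\}^{e_i}$.

\begin{thm*}[\textbf{\ref{thm: fields}}]
For every infinite field $K$ and every $z\in K_2(K)$,
\[ \|z\|\leq \cl(z)\leq \|z\|+3.\]
\end{thm*}

The weights cannot be dropped (Section \ref{section: nonexample}). We do not determine which of the four possible values $\cl(z)$ takes over a general field.

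\subsection{Walks}

We expand a product of $g$ commutators by the Bruhat decomposition, one simple reflection at a time. This produces a walk in the Weyl group and a point of a split torus. If the product lies over a Borel subgroup, its central part is a product of symbols in the coordinates of this point. The exponents form an alternating integer matrix, and we compute its rank and bound its invariant factors. A closed surface is then cut along a separating curve into two surfaces with boundary.

Several of these ideas come from elsewhere. The walks are Deodhar's distinguished subexpressions \cite{Deo85}. Mellit \cite{Mel19} applied them to the surface relation in $GL_n(\C)$, and showed that the symplectic form is a non-degenerate log-canonical form on the torus factor of each resulting cell. Section \ref{section: symbol} is an integral, $K_2$-valued analog of that computation for all root systems. For punctured surfaces, Fock and Goncharov \cite{FG06} lifted the symplectic form to a product of symbols in the cluster coordinates of a triangulation. The gluing of relative classes along a separating curve is used in \cite[Section 4]{DJ24}.

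\begin{rem}
The number $(g-1)\dim G$ is half the dimension of the character variety, which is symplectic \cite{Gol84}. This explains the shape of Theorem \ref{thm: closed}. However, a dimension count bounds only the rank of the $2$-form $d\log z$, and not the number of symbols in $z$.
\end{rem}

\subsection{The structure of the paper}

The first three sections after this one work over any infinite field.
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{The central extension $\hG$.} The standard relations are recalled.
\item \textbf{Walks.} A product of commutators is assigned a type and a parameter. For the generic type, every parameter occurs (Lemma \ref{lemma: generic}).
\item \textbf{The symbol of a walk.} The central part of the product is put in a normal form (Corollary \ref{coro: normal}).
\end{enumerate}
The remaining sections draw the consequences.
\begin{enumerate}
\setcounter{enumi}{4}
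\item \textbf{Algebraically closed fields.} Theorems \ref{thm: regular} and \ref{thm: closed} are proven.
\item \textbf{Arbitrary fields.} Theorem \ref{thm: fields} is proven.
\item \textbf{Examples and non-examples.} Explicit classes of every genus are given, and the dependence on the field is illustrated.
\end{enumerate}
An appendix contains the linear algebra needed in Section \ref{section: symbol}.

\section{The central extension $\hG$}

This section fixes notation and collects the facts about $\hG$ which will be used. We write $[x,y]=xyx^{-1}y^{-1}$, and we write $K_2(K)$ multiplicatively. Recall that $\{b,a\}=\{a,b\}^{-1}$ and $\{a,a\}=\{-1,a\}$.

\subsection{The coroot lattice}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots. Let $W$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$, and let $L$ be the coroot lattice. Let $Q$ be the $W$-invariant quadratic form on $L$ which is $1$ on the short coroots. Its bilinear form $(\lambda,\mu):=Q(\lambda+\mu)-Q(\lambda)-Q(\mu)$ satisfies
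\begin{equation}\label{eq: form}
(\lambda,\alpha^\vee)=Q(\alpha^\vee)\langle\alpha,\lambda\rangle.
\end{equation}
The split maximal torus of $G(K)$ is $T=L\otimes K^*$. The \textbf{coordinates} of $t\in T$ are the $t_i\in K^*$ with $t=\prod_i\alpha_i^\vee\otimes t_i$. We call $t$ \textbf{regular} if $\alpha(t)\neq1$ for every root $\alpha$.

\subsection{Generators and relations}

The following can be found in \cite[\S\S3, 6, 7]{Ste68a} and \cite[\S\S5, 6]{Mat69}. The group $\hG$ is generated by root subgroups $x_\alpha(K)$. The subgroup $U$ generated by those with $\alpha>0$ maps isomorphically onto its image in $G(K)$. Let $\hT$ and $\hN$ be the preimages of $T$ and of its normalizer. If $\omega\in\hN$ has image $v\in W$, then $\omega x_\alpha(K)\omega^{-1}=x_{v\alpha}(K)$. The \textbf{Bruhat decomposition} is the disjoint union
\[ \hG=\coprod_{\omega\in\hN}U\omega U.\]
The elements $w_\alpha(c):=x_\alpha(c)x_{-\alpha}(-c^{-1})x_\alpha(c)$ satisfy $w_\alpha(c)=w_{-\alpha}(-c^{-1})$; that is,
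\begin{equation}\label{eq: rankone}
x_\alpha(c)=x_{-\alpha}(c^{-1})\,w_\alpha(c)\,x_{-\alpha}(c^{-1}).
\end{equation}
Put $n_i:=w_{\alpha_i}(1)$ and $h_i(c):=w_{\alpha_i}(c)n_i^{-1}$. The $n_i$ satisfy the braid relations, and
\begin{align}
h_i(a)h_i(b)&=\{a,b\}^{Q(\alpha_i^\vee)}h_i(ab), & [h_i(a),h_j(b)]&=\{a,b\}^{(\alpha_i^\vee,\alpha_j^\vee)},\label{eq: hh}\\
n_ih_j(a)n_i^{-1}&=h_j(a)h_i(a^{-\langle\alpha_i,\alpha_j^\vee\rangle}), & n_i^2&=h_i(-1)^{-1}.\label{eq: nh}
\end{align}

\subsection{A section over the torus}

For $t\in T$, define
\[ \sigma(t):=h_1(t_1)h_2(t_2)\cdots h_r(t_r).\]
Every element of $\hT$ is uniquely of the form $z\sigma(t)$ with $z\in K_2(K)$.

Let $D$ be the bilinear form on $L$ for which $D(\alpha_i^\vee,\alpha_j^\vee)$ is $(\alpha_i^\vee,\alpha_j^\vee)$ if $i>j$, is $Q(\alpha_i^\vee)$ if $i=j$, and is $0$ if $i<j$. Then $D(\lambda,\mu)+D(\mu,\lambda)=(\lambda,\mu)$. By \eqref{eq: hh},
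\begin{align}
\sigma(t)\sigma(t')&=\prod_{i,j}\{t_i,t_j'\}^{D(\alpha_i^\vee,\alpha_j^\vee)}\,\sigma(tt'),\label{eq: cocycle}\\
[\sigma(t),\sigma(t')]&=\prod_{i,j}\{t_i,t_j'\}^{(\alpha_i^\vee,\alpha_j^\vee)}.\label{eq: commutator}
\end{align}

\begin{lemma}\label{lemma: Tits}
A word in the $n_i^{\pm1}$ with trivial image in $W$ equals $\sigma(\epsilon)$ or $\{-1,-1\}\sigma(\epsilon)$, for some $\epsilon\in T$ with $\epsilon^2=1$.
\end{lemma}
\begin{proof}
By \eqref{eq: nh}, the $n_i$ normalize the subgroup generated by the $h_j(-1)$, and they satisfy the Coxeter relations modulo this subgroup. So the word lies in this subgroup. Now apply \eqref{eq: cocycle}.
\end{proof}

\begin{lemma}\label{lemma: conjugate}
If $t$ is regular and $u\in U$, then $z\sigma(t)u$ is conjugate to $z\sigma(t)$.
\end{lemma}
\begin{proof}
Conjugating by $x_\alpha(c)$ adds $(\alpha(t)^{-1}-1)c$ to the $\alpha$-coordinate of $u$. It changes no other coordinate of the same or smaller height. So the coordinates of $u$ can be removed in order of increasing height.
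\end{proof}

\section{Walks}

This section attaches combinatorial data to a product of commutators. Fix $g\geq1$, and consider
\[ Y=[A_1,B_1]\cdots[A_g,B_g]\in\hG,\qquad\text{with }Y\in\hT U.\]

\subsection{One step}

Write $u\in U$ as $x_{\alpha_i}(c)u'$, where $u'$ is in the subgroup generated by the $x_\alpha(K)$ for positive $\alpha\neq\alpha_i$. This subgroup is normalized by $n_i$.

\begin{lemma}\label{lemma: step}
Let $\omega\in\hN$ have image $v\in W$. Then $\omega un_i^{\pm1}\in U\omega'U$, where
\[ \omega'=\begin{cases}\omega\, h_i(c)\,n_i^{1\pm1} & \text{if $v\alpha_i<0$ and $c\neq0$,}\\ \omega\, n_i^{\pm1} & \text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
The factor $u'$ can be moved to the right. In the second case, $\omega x_{\alpha_i}(c)\in U\omega$. In the first case, apply \eqref{eq: rankone}, and note that $\omega x_{-\alpha_i}(K)\subset U\omega$ and $x_{-\alpha_i}(K)n_i^{\pm1}\subset n_i^{\pm1}U$.
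\end{proof}

\subsection{Types and parameters}

Multiplying the \textbf{generators} $A_1,B_1,\dots,A_g,B_g$ by central elements does not change $Y$. So we may write each generator as
\[ X=u\, n_{i_1}\cdots n_{i_l}\,\sigma(t)\,u',\]
where $u,u'\in U$ and $s_{i_1}\cdots s_{i_l}$ is a reduced word. For $X^{-1}$ we use the formal inverse of this expression. Then $Y$ is a long word made of $4g$ \textbf{blocks}, one for each $X^{\pm1}$.

Call the factors $n_i^{\pm1}$ and $\sigma(t)^{\pm1}$ of this word \textbf{events}, and number them $1,\dots,p$ from the left. The initial segment ending with the $k$th event lies in $U\omega_kU$ for a unique $\omega_k\in\hN$. Let $v_k\in W$ be its image, and set $\omega_0=1$ and $v_0=1$. By Lemma \ref{lemma: step}, there are three kinds of event.
\begin{itemize}
\item A \textbf{move}: $\omega_k=\omega_{k-1}n_i^{\pm1}$ and $v_k=v_{k-1}s_i$.
\item A \textbf{stay}: $\omega_k=\omega_{k-1}h_i(c)n_i^{1\pm1}$ for some $c\in K^*$, and $v_k=v_{k-1}$.
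\item A \textbf{torus event}: $\omega_k=\omega_{k-1}\sigma(t)^{\pm1}$ and $v_k=v_{k-1}$.
\end{itemize}
Since $Y\in\hT U$, we have $v_p=1$ and $Y\in\omega_pU$. The sequence $v_0,\dots,v_p$ is the \textbf{walk}.

\begin{defn}
The \textbf{type} of the expression consists of the $2g$ reduced words and the set of stays. The lattice of the type is
\[ \Lambda:=\Z^{\{\text{stays}\}}\oplus L^{2g}.\]
The \textbf{parameter} is the point $\xi\in\Lambda\otimes K^*$ which records the element $c$ of each stay and the element $t$ of each generator.
\end{defn}

\begin{lemma}\label{lemma: ends}
There are no stays in the first block or the last block.
\end{lemma}
\begin{proof}
In the first block, $v_{k-1}\alpha_i>0$ because the word is reduced. The segment preceding the last block is $YB_g$, which has the same Weyl element $w$ as $B_g$. If $w$ has length $l$, the last block takes the walk from $w$ to $1$ using $l$ factors $n_i^{-1}$. So all of them are moves.
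\end{proof}

\subsection{The generic type}

Fix a reduced word for $w_0$. In the \textbf{generic type}, every generator has this word, and every factor $n_i^{\pm1}$ outside the first and last blocks is a stay. There are $(4g-2)N$ stays.

\begin{lemma}\label{lemma: generic}
For the generic type, every $\xi\in\Lambda\otimes K^*$ is the parameter of a product of $g$ commutators which lies in $\hT U$.
\end{lemma}
\begin{proof}
Take the elements $t$ of the generators from $\xi$. Let $M_j\in\hN$ be the product of the events in the $j$th block, so that
\[ Y\in U\,M_1u_1M_2u_2\cdots u_{4g-1}M_{4g}\,U\]
with $u_j\in U$. The $u_j$ can be prescribed arbitrarily. Indeed, if $A=aMa'$ and $B=bM'b'$, then
\[ [A,B]=a\,M\,(a'b)\,M'\,(b'a'^{-1})\,M^{-1}\,(a^{-1}b'^{-1})\,M'^{-1}\,b^{-1}.\]
Given $a$, the three bracketed elements take any prescribed values, by choosing $b'$, $a'$ and $b$ in turn. The following $u_j$ is then prescribed by choosing the element $a$ of the next commutator.

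Consider an event $n_i^{\pm1}$ in the $j$th block, $j\geq2$. Because the word of the block is reduced, inserting $x_{\alpha_i}(c')$ just before this event is the same as multiplying $u_{j-1}$ by an element of a positive root subgroup. For the same reason, each earlier initial segment is only multiplied on the right by an element of $U$. So the earlier $\omega_k$ are unchanged, while the element $c$ in Lemma \ref{lemma: step} changes by $c'$.

Working from left to right, we can therefore prescribe $c$ at every such event. After the first block, the walk is at $w_0$, which makes every $\alpha_i$ negative. In the blocks $2,\dots,4g-1$, take the non-zero values given by $\xi$; these events are then stays. In the last block, take $c=0$; these events are moves, and the walk ends at $w_0^2=1$.
\end{proof}

\section{The symbol of a walk}\label{section: symbol}

This section computes $\omega_p$ as a function of the parameter. Fix a type.

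\subsection{The area form}

An element $x\in\Lambda$ has a coordinate $m\in\Z$ for each stay and a coordinate $\mu\in L$ for each generator. Define its $k$th \textbf{step} $x_k\in L$ by
\[ x_k:=\begin{cases}0 & \text{at a move,}\\ m\,v_k\alpha_i^\vee & \text{at a stay $n_i^{\pm1}$,}\\ \pm v_k\mu & \text{at a torus event $\sigma(t)^{\pm1}$.}\end{cases}\]
Thus $x$ describes a path in $L$. Define its endpoint and the \textbf{area form} by
\[ \chi(x):=\sum_kx_k,\qquad \Theta(x,y):=\sum_{k<l}(x_k,y_l)+\frac12\sum_k(x_k,y_k).\]
Since $\Theta(x,x)=Q(\chi(x))$, the area form is alternating on $\Lambda_0:=\ker\chi$.

Let $\beta$ be the block diagonal form on $\Lambda$ which is $(\,,\,)$ on each copy of $L$, and is $Q(\alpha_i^\vee)mm'$ on the coordinate of a stay $n_i^{\pm1}$. Finally, put
\[ d_g:=(g-1)\dim G+N.\]

\begin{lemma}\label{lemma: area}
For every type, the following hold.
\begin{enumerate}
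\item The form $\Theta$ is integral, and has the same invariant factors as $\beta$.
\item The restriction of $\Theta$ to $\Lambda_0$ has rank at most $2d_g$.
\item For the generic type, this rank is $2d_g$ and $\chi:\Lambda\rightarrow L$ is onto.
\end{enumerate}
\end{lemma}
\noindent The proof is given in Appendix \ref{app: area}.

\subsection{The symbol}

A \textbf{sign term} is a function of $\xi$ of the form $\{-1,\pm m(\xi)\}$, where the sign and the Laurent monomial $m$ do not depend on $\xi$. We write $\doteq$ for equality up to a sign term.

Let $\Omega$ be an integral alternating form on $\Lambda$. Choose a basis of $\Lambda$, in which $\Omega$ has matrix $(\Omega_{ef})$ and $\xi$ has coordinates $\xi_e$. Define
\[ \{\xi\}_\Omega:=\prod_{e<f}\{\xi_e,\xi_f\}^{\Omega_{ef}}.\]
Since $\{a,a\}=\{-1,a\}$, a change of basis alters this only by a sign term.

\begin{prop}\label{prop: symbol}
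There are an element $\epsilon\in T$ with $\epsilon^2=1$, and an integral alternating form $\Omega$ on $\Lambda$, both depending only on the type, such that
\[ \omega_p\doteq\{\xi\}_\Omega\;\sigma(\epsilon\chi(\xi))\qquad\text{and}\qquad \Omega|_{\Lambda_0}=\Theta|_{\Lambda_0}.\]
\end{prop}
\begin{proof}
Use the basis of $\Lambda$ given by the stays and the simple coroots. Then $\omega_p$ is a fixed word in the $n_i^{\pm1}$ and the $h_i(\xi_e)^{\pm1}$. If $n$ is a word in the $n_i^{\pm1}$ with image $v\in W$, then \eqref{eq: hh} and \eqref{eq: nh} give
\[ n\,h_i(\xi_e)^{\pm1}\,n^{-1}\doteq\sigma((\pm v\alpha_i^\vee)\otimes\xi_e),\]
because only symbols in $\xi_e$ and $-1$ arise. Move all the $n_i^{\pm1}$ to the right. By Lemma \ref{lemma: Tits},
\[ \omega_p\doteq\Big(\prod_j\sigma(\gamma_j\otimes\xi_{e(j)})\Big)\sigma(\epsilon).\]
Here each $\gamma_j$ is of the form $\pm v_k\alpha_i^\vee$. A stay contributes one factor, and a torus event contributes $r$ factors. By \eqref{eq: cocycle},
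\[ \omega_p\doteq\prod_{j<j'}\{\xi_{e(j)},\xi_{e(j')}\}^{D(\gamma_j,\gamma_{j'})}\;\sigma(\epsilon\chi(\xi)).\]
For $x\in\Lambda$, let $x^j\in L$ be $\gamma_j$ times the $e(j)$th coordinate of $x$. The first claim then holds with
\[ \Omega(x,y):=\sum_{j<j'}\big(D(x^j,y^{j'})-D(y^j,x^{j'})\big).\]

Let $x,y\in\Lambda_0$, so that $\sum_{j,j'}D(y^j,x^{j'})=0$. Add this sum to $\Omega(x,y)$. As $x^j$ and $y^j$ are both multiples of $\gamma_j$, we get
\[ \Omega(x,y)=\sum_{j<j'}(x^j,y^{j'})+\frac12\sum_j(x^j,y^j).\]
This agrees with $\Theta(x,y)$ term by term, except for the terms in which both indices belong to the same torus event. Consider the two torus events of a generator, at which $x$ and $y$ have coordinates $\mu$ and $\mu'$. They list the simple coroots in opposite orders. By $W$-invariance, their exceptional terms add up to $(\mu,\mu')$. The corresponding terms of $\Theta$ are $\frac12(\mu,\mu')+\frac12(\mu,\mu')$.
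\end{proof}

\subsection{A normal form}

Choose a complement $\Lambda_1$ to $\Lambda_0$ in $\Lambda$, and a basis of $\Lambda_1$. Let $c_1,\dots,c_{r'}$ be the corresponding coordinates of $\xi$, where $r'=\rk\chi$.

Choose a basis of $\Lambda_0$ which puts $\Theta|_{\Lambda_0}$ in skew normal form. It consists of $d$ hyperbolic pairs, scaled by positive integers $\delta_1\mid\delta_2\mid\cdots\mid\delta_d$, together with a basis of the radical. Let $a_i,b_i$ be the coordinates of $\xi$ on the $i$th pair.

\begin{coro}\label{coro: normal}
We have $Y\in z(\xi)\,\sigma(\epsilon\chi(\xi))\,U$, where
\[ z(\xi)=\prod_{i=1}^d\{a_i,b_i\}^{\delta_i}\cdot\prod_{j=1}^{r'}\{c_j,m_j(\xi)\}\cdot\{-1,\pm m_0(\xi)\}\]
for a fixed sign and fixed Laurent monomials $m_j$. Moreover:
\begin{enumerate}
\item $d\leq d_g$, and some positive power of each $c_j$ is a Laurent monomial in the coordinates of $\chi(\xi)$.
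\item For the generic type, $d=d_g$, and $\chi$ maps $\Lambda_1$ isomorphically onto $L$.
\end{enumerate}
\end{coro}
\begin{proof}
Write Proposition \ref{prop: symbol} in the chosen basis. The numbered statements follow from Lemma \ref{lemma: area} and the injectivity of $\chi$ on $\Lambda_1$.
\end{proof}

\section{Algebraically closed fields}

In this section, $K$ is algebraically closed. Since $K^*$ is divisible, $\{a,b\}=\{a^k,b^{1/k}\}$ for all $k\geq1$. In particular, a symbol is trivial if one of its entries is a root of unity.

\subsection{Surfaces with boundary}

Let $\Sym_d$ be the set of products of $d$ symbols. For $t\in T$, define
\[ I_t:=\Big\{\prod_{i=1}^r\{t_i,b_i\}\;\Big|\; b_i\in K^*\Big\}.\]
This is a subgroup of $K_2(K)$ contained in $\Sym_r$. It does not change when $t$ is multiplied by an element of finite order. The matrix $((\alpha_i^\vee,\alpha_j^\vee))$ is non-singular, so \eqref{eq: commutator} gives
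\begin{equation}\label{eq: It}
I_t=\big\{[\sigma(t'),\sigma(t)]\;\big|\;t'\in T\big\}.
\end{equation}

\begin{prop}\label{prop: upper}
Let $z\in K_2(K)$, $t\in T$ and $u\in U$. If $z\sigma(t)u$ is a product of $g\geq1$ commutators, then $z\in\Sym_{d_g}I_t$.
\end{prop}
\begin{proof}
By Corollary \ref{coro: normal}, $z=z(\xi)$ and $t=\epsilon\chi(\xi)$. The first factor of $z(\xi)$ lies in $\Sym_{d_g}$, and the last is trivial. A positive power of each $c_j$ is a Laurent monomial in the $t_i$, so the middle factor lies in $I_t$.
\end{proof}

For regular $t$, the converse holds.

\begin{thm}\label{thm: regular}
Let $K$ be algebraically closed, let $t\in T$ be regular, and let $g\geq1$. Then $z\sigma(t)$ is a product of $g$ commutators if and only if $z$ is congruent modulo $I_t$ to a product of $(g-1)\dim G+N$ symbols.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{prop: upper}. Conversely, let $z\in z'I_t$ with $z'\in\Sym_{d_g}$, and use the generic type. By Corollary \ref{coro: normal}(2), we can choose the $c_j$ so that $\epsilon\chi(\xi)=t$. By extracting roots, we can choose the $a_i,b_i$ so that $\prod_i\{a_i,b_i\}^{\delta_i}=z'$. Set the other coordinates to $1$. As in the last proof, $z(\xi)\in z'I_t=zI_t$.

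By Lemmas \ref{lemma: generic} and \ref{lemma: conjugate}, $z(\xi)\sigma(t)$ is a product of $g$ commutators. By \eqref{eq: It}, it is conjugate to $z\sigma(t)$.
\end{proof}

\subsection{Closed surfaces}

Let $Z\subset T$ be the center of $G(K)$, a finite group. For $\zeta\in Z$, the element $\sigma(\zeta)$ centralizes every root subgroup, and $\sigma(\zeta)\sigma(t)=\sigma(\zeta t)$ by \eqref{eq: cocycle}. So the center of $\hG$ is $K_2(K)\times\sigma(Z)$.

\begin{thm}\label{thm: closed}
Let $K$ be algebraically closed, let $z\in K_2(K)$ and let $\zeta\in Z$.
\begin{enumerate}
\item For $g\geq2$, the element $z\sigma(\zeta)$ is a product of $g$ commutators in $\hG$ if and only if $\ell(z)\leq(g-1)\dim G$.
\item The element $z$ is a commutator in $\hG$ if and only if $\ell(z)\leq r$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)$. Both directions rest on the identity
\[ d_1+d_{g-1}+r=(g-2)\dim G+2N+r=(g-1)\dim G.\]

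Suppose that $z\sigma(\zeta)$ is a product of $g$ commutators. Write it as $Y_1Y_2^{-1}$, where $Y_1$ is a commutator and $Y_2$ is a product of $g-1$ commutators. Every element of $G(K)$ lies in a Borel subgroup. So after conjugating both factors, we may assume that
\[ Y_2=z_2\,\sigma(t)u,\qquad Y_1=zz_2\,\sigma(\zeta t)u.\]
Since $I_{\zeta t}=I_t$, Proposition \ref{prop: upper} gives $z_2\in\Sym_{d_{g-1}}I_t$ and $zz_2\in\Sym_{d_1}I_t$. As $I_t$ is a group contained in $\Sym_r$, it follows that $\ell(z)\leq d_1+d_{g-1}+r$.

Conversely, suppose that $\ell(z)\leq d_1+d_{g-1}+r$. Write
\[ z=z'z''y,\qquad z'\in\Sym_{d_1},\quad z''\in\Sym_{d_{g-1}},\quad y=\prod_{i=1}^r\{a_i,b_i\}.\]
The elements of finite order are Zariski dense in $T$. So we may multiply $\prod_i\alpha_i^\vee\otimes a_i$ by one of them to get a regular element $t$. Then $\zeta t$ is also regular, and $y\in I_t=I_{\zeta t}$. By Theorem \ref{thm: regular}, $Y_1:=z'y\,\sigma(\zeta t)$ is a commutator, and $Y_2:=z''^{-1}\sigma(t)$ is a product of $g-1$ commutators. Finally, $Y_1Y_2^{-1}=z\sigma(\zeta)$.

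$(2)$. Every element of $\Sym_r$ lies in some $I_t$, and so is a commutator by \eqref{eq: It}.

Conversely, let $z$ be the commutator of lifts of commuting elements $A,B\in G(K)$. We check that $A$ and $B$ lie in a common Borel subgroup. Let $A=A_sA_u$ and $B=B_sB_u$ be the Jordan decompositions. As $G$ is simply connected, the centralizer $C$ of $A_s$ is connected and reductive \cite[Theorem 8.1]{Ste68b}. Let $H$ be the identity component of the centralizer of $B_s$ in $C$. It contains a maximal torus of $C$ through $B_s$, so $A_s$ and $B_s$ lie in the center of $H$. It also contains $A_u$ and $B_u$, since in a connected group the unipotent elements centralizing a semisimple element lie in its connected centralizer \cite[\S1.12]{Hum95}. Every unipotent subgroup of $H$ lies in a Borel subgroup of $H$ \cite{BT71}, and such a Borel subgroup contains the center of $H$. Thus $A$ and $B$ lie in a connected solvable subgroup of $G$, and so in a Borel subgroup.

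After conjugation, we may therefore take the lifts to be $\sigma(t')u'$ and $\sigma(t)u$. Their commutator lies in $[\sigma(t'),\sigma(t)]U$. Hence $z=[\sigma(t'),\sigma(t)]\in\Sym_r$.
\end{proof}

\begin{coro}\label{coro: Lie}
Let $H$ be a connected complex simple Lie group, regarded as a discrete group, so that $H_2(H,\Z)=K_2(\C)\times Z'$, where $Z'$ is the fundamental group of the Lie group. For $g\geq2$, a class $(z,\zeta)$ is represented by a flat $H$-bundle on $\Sigma_g$ if and only if $\ell(z)\leq(g-1)\dim_\C H$.
\end{coro}
\begin{proof}
We have $H=G(\C)/Z'$ with $Z'\subseteq Z$. Its universal central extension is $\hG$, with kernel $K_2(\C)\times\sigma(Z')$. Apply Theorem \ref{thm: closed}(1).
\end{proof}

\section{Arbitrary fields}

Now let $K$ be any infinite field. Roots can no longer be extracted, so the exponents $\delta_i$ in Corollary \ref{coro: normal} must be controlled.

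\subsection{Weights}\label{section: weights}

For a list $\e=(e_1,\dots,e_k)$ of positive integers, let $\Sym(\e)$ be the set of all products $\prod_i\{a_i,b_i\}^{e_i}$. The sum of two lists is their concatenation.

Let $\f$ be the list of the $r$ invariant factors of the matrix $((\alpha_i^\vee,\alpha_j^\vee))$. Let $\q$ be the list of the $N$ numbers $Q(\alpha^\vee)$, for $\alpha>0$. The \textbf{weights} of $G$ and the \textbf{weighted length} are
\[ \e_G:=\f+2\q,\qquad \|z\|:=\min\{m\geq0\mid z\in\Sym(m\e_G)\}.\]
These are the weights tabulated in the introduction. We need two facts about them.
\begin{itemize}
\item The weights are totally ordered by divisibility, as the table shows.
\item The list $\q$ contains at least $r$ ones, because the short coroots span $L\otimes\QQ$.
\end{itemize}
All lists of weights are sorted in increasing order. Then the $i$th entry of a list divides the $i$th entry of any sublist.

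Let $\e^g:=g\f+(2g-1)\q$, with entries $e^g_i$. This list has length $d_g+r$.

\begin{lemma}\label{lemma: interlace}
For every type, $e^g_i$ divides $\delta_i$ for all $i\leq d$. For the generic type, $\delta_i$ also divides $e^g_{i+r}$.
\end{lemma}
\begin{proof}
The reflections in a reduced word correspond to distinct positive roots, each conjugate to the simple root in question. So the numbers $Q(\alpha_i^\vee)$ at the stays of one block form a sublist of $\q$. By Lemmas \ref{lemma: ends} and \ref{lemma: area}(1), the invariant factors $F_1\mid F_2\mid\cdots$ of $\Theta$ form a sublist of
\[ 2g\f+(4g-2)\q=2\e^g.\]
For the generic type, they form the whole list.

The interlacing inequalities \cite{MdS79,Tho79} state that deleting $k$ rows and $k$ columns from an integer matrix with invariant factors $F_j$ leaves a matrix whose invariant factors $F'_j$ satisfy $F_j\mid F'_j\mid F_{j+2k}$. Here $F_j=0$ beyond the size of the matrix. Apply this to $\Theta|_{\Lambda_0}$, for which $k=r'$ and $F'_{2i}=\delta_i$.
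\end{proof}

\subsection{The genus of a class}

\begin{thm}\label{thm: fields}
For every infinite field $K$ and every $z\in K_2(K)$,
\[ \|z\|\leq\cl(z)\leq\|z\|+3.\]
\end{thm}
\begin{proof}
\emph{The lower bound.} Let $z$ be a product of $g\geq1$ commutators. In Corollary \ref{coro: normal}, we have $z=z(\xi)$ and $\chi(\xi)=\epsilon$. So the $c_j$ are roots of unity. Together with $-1$ they generate a finite subgroup of $K^*$, which is cyclic. Hence the last two factors of $z(\xi)$ combine into a single symbol. By Lemma \ref{lemma: interlace}, the first factor lies in $\Sym(\e^g)$. Since $g\e_G=\e^g+\q$ and $\q$ contains a $1$, we get $\|z\|\leq g$.

\emph{The upper bound.} Let $m=\|z\|$ and $g=m+2$, and use the generic type. We have
\[ \e^g=m\e_G+2\f+3\q,\]
and $3\q$ contains at least $3r\geq r+2$ ones. So the first $r+2$ entries of $\e^g$ are ones, and the remaining entries contain $m\e_G$ as a sublist. By Lemma \ref{lemma: interlace},
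\[ \delta_1=\delta_2=1\qquad\text{and}\qquad z\in\Sym(m\e_G)\subseteq\Sym(\delta_3,\dots,\delta_d).\]

Since $K$ is infinite, there is a regular element of the form $t=\lambda\otimes c$, with $\lambda\in L$ and $c\in K^*$. Let $E$ be the subgroup of $K_2(K)$ consisting of all $\{c,b\}\{-1,b'\}$. Choose the $c_j$ so that $\epsilon\chi(\xi)=t$. Each of them is a power of $c$, up to sign. Set the coordinates on the radical of $\Theta|_{\Lambda_0}$ to $1$. Then
\[ z(\xi)=\{a_1,b_1\}\{a_2,b_2\}\prod_{i=3}^d\{a_i,b_i\}^{\delta_i}\cdot\{c,M\}\{-1,M'\},\]
where $M$ and $M'$ are, up to sign, fixed Laurent monomials in $c$ and the $a_i,b_i$.

We now choose the remaining coordinates in three stages.
\begin{enumerate}
\item Choose $a_i,b_i$ for $i\geq3$ so that the middle product is $z$.
\item Let $k_i$ and $k_i'$ be the exponents of $b_i$ in $M$ and $M'$, and put
\[ a_1=(-1)^{k_1'}c^{1-k_1},\qquad a_2=(-1)^{1+k_2'}c^{-k_2}.\]
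Then $z(\xi)=z\,\{c,b_1\}\{-1,b_2\}\,y$, where $y\in E$ is independent of $b_1$ and $b_2$.
\item By choosing $b_1$ and $b_2$, make $z(\xi)$ equal to any given element of $zE$.
\end{enumerate}
By Lemmas \ref{lemma: generic} and \ref{lemma: conjugate}, every element of $zE\sigma(t)$ is a product of $m+2$ commutators.

Finally, take the generic type in genus one, with the same $t$ and with all coordinates on $\Lambda_0$ equal to $1$. In the same way, it shows that $z_0\sigma(t)$ is a commutator for some $z_0\in E$. So $z=(zz_0\sigma(t))(z_0\sigma(t))^{-1}$ is a product of $m+3$ commutators.
\end{proof}

\section{Examples and non-examples}

\subsection{Classes of every length}\label{section: every}

Let $a_1,b_1,\dots,a_m,b_m\in\C$ be algebraically independent over $\QQ$. Let $F$ be the field they generate, and put
\[ z_m:=\{a_1,b_1\}\cdots\{a_m,b_m\}.\]

A valuation $\nu:K^*\rightarrow\Gamma$ defines a homomorphism $K_2(K)\rightarrow\bigwedge^2\Gamma$ by $\{a,b\}\mapsto\nu(a)\wedge\nu(b)$. Indeed, if $\nu(a)\neq0$, then $\nu(1-a)$ is $0$ or $\nu(a)$. The lexicographic valuation $F^*\rightarrow\Z^{2m}$ extends to $\C$, and it sends $z_m$ to a bivector of rank $2m$. So $\ell(z_m)=m$, both in $K_2(F)$ and in $K_2(\C)$.

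By Theorem \ref{thm: closed}, the minimal genus of $z_m\in H_2(G(\C),\Z)$ is
\[ \cl(z_m)=\begin{cases}1 & \text{if }1\leq m\leq r,\\ 1+\lceil m/\dim G\rceil & \text{if }m>r.\end{cases}\]
For instance, $z_m$ is the class of a flat $SL_n(\C)$-bundle on the torus exactly when $n\geq m+1$, and on $\Sigma_2$ exactly when $n^2\geq m+1$.

\subsection{The group $E_8$}

In type $E_8$, all the weights are $1$. So over every infinite field,
\[ \lceil\ell(z)/248\rceil\leq\cl(z)\leq\lceil\ell(z)/248\rceil+3.\]

\subsection{The weights are necessary}\label{section: nonexample}

Let $G=SL_n$, and regard $z_m$ as an element of $K_2(F)$. The weights are $n^2-2$ ones and a single $n$. Modulo a prime dividing $n$, the bivector of Section \ref{section: every} still has rank $2m$, while the $n$th power of a symbol maps to zero. Therefore
\[ \|z_m\|=\lceil m/(n^2-2)\rceil.\]
The genus of $z_m$ thus grows like $m/(n^2-2)$ over $F$, and like $m/(n^2-1)$ over $\C$. So Theorem \ref{thm: closed} fails over general fields, even up to an additive constant.

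\begin{rem}
If $G$ is symplectic and $K$ is not algebraically closed, then $K_2(K)$ may be a proper quotient of $H_2(G(K),\Z)$, and Theorem \ref{thm: fields} concerns this quotient only. For $SL_2(\R)$, it retains only the parity of the Euler number. So our results do not contain Milnor's inequality.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lemma: area}}\label{app: area}

\subsection{Paths with a starting point}

For $x\in\Lambda$ and $\lambda\in L$, put
\[ P_k:=\lambda+x_1+\cdots+x_k,\qquad R_k:=v_k^{-1}P_k.\]
Then $R_0=\lambda$ and $R_p=\lambda+\chi(x)$. In the notation of Section \ref{section: symbol},
\[ R_k=\begin{cases}s_iR_{k-1} & \text{at a move,}\\ R_{k-1}+m\alpha_i^\vee & \text{at a stay,}\\ R_{k-1}\pm\mu & \text{at a torus event.}\end{cases}\]

Define $J(x,\lambda)\in\Lambda$ by the following coordinates.
\begin{itemize}
\item At a stay $k$, the coordinate is $m+\langle\alpha_i,R_{k-1}\rangle$.
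\item At a generator $X$, the coordinate is $R_k-R_{k'-1}$, where $k$ is the last event of the block $X$ and $k'$ is the first event of the block $X^{-1}$. These are the two torus events of $X$.
\end{itemize}
We claim that
\begin{equation}\label{eq: J}
\Theta(x,y)+(\lambda,\chi(y))=\sum_k\Big(\frac{P_{k-1}+P_k}{2},\,y_k\Big)=\beta(J(x,\lambda),y).
\end{equation}
The first equality is the definition of $\Theta$. For the second, let $m'$ and $\mu'$ denote coordinates of $y$. By \eqref{eq: form}, a stay contributes
\[ \big(R_{k-1}+\tfrac m2\alpha_i^\vee,\,m'\alpha_i^\vee\big)=Q(\alpha_i^\vee)\big(m+\langle\alpha_i,R_{k-1}\rangle\big)m'.\]
The two torus events of a generator contribute
\[ \big(R_k-\tfrac12\mu,\,\mu'\big)-\big(R_{k'-1}-\tfrac12\mu,\,\mu'\big)=(R_k-R_{k'-1},\,\mu').\]

The map $J$ is $\Z$-linear, so it can be tensored with any field.

\begin{lemma}\label{lemma: J}
Over any field of coefficients, suppose that $J(x,\lambda)=0$. Then $\chi(x)=0$. If also $\lambda=0$, then $x=0$.
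\end{lemma}
\begin{proof}
At a stay, $m=-\langle\alpha_i,R_{k-1}\rangle$. So $R_k=s_iR_{k-1}$ at stays as well as at moves. The block $X^{-1}$ therefore applies to $R$ the inverse of the affine map applied by the block $X$. By hypothesis, $X^{-1}$ starts at the value where $X$ ends. Hence it ends at the value where $X$ starts.

Let $R^0,\dots,R^4$ be the values of $R$ at the ends of the four blocks of a commutator $ABA^{-1}B^{-1}$. The generator $A$ gives $R^2=R^1$ and $R^3=R^0$. The generator $B$ gives $R^3=R^2$ and $R^4=R^1$. So all five values agree, and $R=\lambda$ at both ends of every block. In particular $R_p=\lambda$, and so $\chi(x)=0$.

If $\lambda=0$, then each block $X$ starts at $0$ and ends at its coordinate $\mu$, so $\mu=0$. Then all the $R_k$ vanish, and so does the coordinate $m$ of each stay.
\end{proof}

\subsection{Invariant factors and rank}

By Lemma \ref{lemma: J}, the endomorphism $x\mapsto J(x,0)$ of $\Lambda$ is injective modulo every prime. So it is an automorphism. Since $\Theta(x,y)=\beta(J(x,0),y)$, this proves part (1) of Lemma \ref{lemma: area}.

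In particular, $\Theta$ is non-degenerate over $\QQ$. So the space
\[ V:=\{x\in\Lambda\otimes\QQ\mid\Theta(x,\Lambda_0)=0\}\]
has dimension $r'=\rk\chi$. If $x\in V$, then $\Theta(x,\cdot)$ factors through $\chi$, and so equals $-(\lambda,\chi(\cdot))$ for some $\lambda\in L\otimes\QQ$. By \eqref{eq: J}, $J(x,\lambda)=0$. By Lemma \ref{lemma: J}, $x\in\Lambda_0\otimes\QQ$. So $V$ is the radical of $\Theta$ on $\Lambda_0\otimes\QQ$, and
\begin{equation}\label{eq: rank}
\rk(\Theta|_{\Lambda_0})=\rk\Lambda-2r'=2gr+\#\{\text{stays}\}-2r'.
\end{equation}

For the generic type, every $w_0\alpha_i^\vee$ occurs as the step of a stay. So $\chi$ is onto, and \eqref{eq: rank} equals $(2g-2)r+(4g-2)N=2d_g$. This proves part (3).

\subsection{Counting stays}

Return to an arbitrary type. Let $C\subseteq L\otimes\QQ$ be the orthogonal complement of $\chi(\Lambda)$, which has dimension $r-r'$, and let $\eta\in C$.

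At a stay, $v_k\alpha_i^\vee\in\chi(\Lambda)$, and so $\langle\alpha_i,v_{k-1}^{-1}\eta\rangle=0$. Hence
\[ v_k^{-1}\eta=s_iv_{k-1}^{-1}\eta\]
at stays as well as at moves.

Consider a block with reduced word $s_{j_1}\cdots s_{j_l}$, at whose start the walk is at $v$. If its $k$th reflection is a stay, it follows that the root $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ vanishes on $v^{-1}C$. These roots are positive and distinct. On the other hand, the simple roots restrict to a spanning set of the dual of $v^{-1}C$, so at least $r-r'$ of them do not vanish there. So the block has at most $N-(r-r')$ stays.

By Lemma \ref{lemma: ends}, only $4g-2$ blocks can contain stays. So \eqref{eq: rank} gives
\begin{align*}
\rk(\Theta|_{\Lambda_0})&\leq 2gr+(4g-2)\big(N-(r-r')\big)-2r'\\
&=2d_g-(4g-4)(r-r')\;\leq\;2d_g.
\end{align*}
This proves part (2), and completes the proof of Lemma \ref{lemma: area}.\qed

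\end{document}
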